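\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\la{\lambda}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\CO{\mathcal O}
\newcommand\CA{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\CH{\mathcal H}
\newcommand\CS{\mathcal S}
\newcommand\CT{\mathcal T}
\newcommand\FS{\mathfrak S}
\newcommand\Ft{\mathfrak t}
\newcommand\sS{\mathsf S}
\newcommand\sT{\mathsf T}
\newcommand\HH{\widehat{\mathcal H}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\row{\operatorname{row}}
\newcommand\val{\operatorname{val}}
\newcommand\mix{\mathrm{mix}}
\newcommand\para[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title[Product formulas for cyclotomic $q$-Schur algebras]
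{Product formulas for cyclotomic $q$-Schur algebras on intervals of the Jantzen order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CS$ be a cyclotomic $q$-Schur algebra over a field, with arbitrary
parameters. Shoji and Wada wrote certain decomposition numbers $d_{\la\mu}$ of
$\CS$ as products, by dividing the components of $\la$ and $\mu$ into
consecutive groups. We allow arbitrary groups. For all $\la,\mu$ we bound the
error in the product formula in terms of Jantzen coefficients. We prove that
the formula holds throughout an interval of the Jantzen order if and only if
the sizes of the groups are constant on that interval, and that it then comes
from an equivalence of categories. We also prove that a component can be cut
in two when $\la$ and $\mu$ have equally many nodes of one particular residue
above the cut. Together these results attach a product formula to every
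comparable pair $\la,\mu$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\CS$ be the cyclotomic $q$-Schur algebra of Dipper, James and Mathas
[DJM] over a field $\FF$, with parameters $q\ne0$ and $Q_1,\dots,Q_r$. Its
Weyl modules $\Delta(\la)$ and simple modules $L(\mu)$ are indexed by the
$r$-partitions of $n$. The numbers $d_{\la\mu}=[\Delta(\la):L(\mu)]$ include
the decomposition numbers of the Ariki--Koike algebra. Let $\pi$ be a set
partition of $\{1,\dots,r\}$. For $B\in\pi$ write
$\la^B=(\la^{(k)})_{k\in B}$, and put
\[
\alpha_\pi(\la)=(|\la^B|)_{B\in\pi},\qquad
d^\pi_{\la\mu}=\prod_{B\in\pi}d_{\la^B\mu^B}.
\]
Here $d_{\la^B\mu^B}$ refers to the parameters $(Q_k)_{k\in B}$ in their
given order, and is $0$ if $|\la^B|\ne|\mu^B|$. We ask when the product
formula $d_{\la\mu}=d^\pi_{\la\mu}$ holds.

By Dipper and Mathas [DM], it always holds if parameters from different groups
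lie in different $q$-orbits. For arbitrary parameters, Shoji and Wada
[SW, Theorem 4.17], extending Sawada [Sa], proved it when each $B$ consists of
consecutive integers and $\alpha_\pi(\la)=\alpha_\pi(\mu)$. Wada [W1] refined
this to Jantzen filtrations. Bowman and Speyer [BS2] extended the row removal
theorems of James [J] and Donkin [D1] to diagrammatic Cherednik algebras. For
$\CS$, their theorem permits a cut inside a component, provided that $\la$ and
$\mu$ have equally many nodes on each side. In [BS1], following Chuang and Tan
[CT], they obtained another product formula when the nodes that move have
non-adjacent residues. For Fock spaces, Iijima [I] gave conditions on the
multicharge under which an empty component can be deleted.

In this paper the groups may interlace and may involve the same residues. Let
$J_{\la\nu}$ be the Jantzen coefficients, which are computed by moving rim
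hooks (see 1.4). For every $\pi$ and all $\la,\mu$, we prove (Theorem 3.3)
\begin{equation*}\tag{0.1}
0\ \le\ d_{\la\mu}-d^\pi_{\la\mu}\ \le
\sum_{\substack{\nu,\kappa\\ \alpha_\pi(\nu)\ne\alpha_\pi(\kappa)}}
d^\pi_{\la\nu}\,J_{\nu\kappa}\,d_{\kappa\mu}.
\end{equation*}
The non-zero Jantzen coefficients generate a partial order $\succeq$. Our main
result (Theorem 3.5) is that \emph{the product formula holds for all pairs in
an interval $[\mu,\la]$ of this order if and only if $\alpha_\pi$ is constant
on the interval}. In that case the corresponding highest weight subquotients
are equivalent. For consecutive groups the partial sums of $\alpha_\pi$ are
monotone, so the condition reduces to $\alpha_\pi(\la)=\alpha_\pi(\mu)$ and we
recover the theorem of [SW]. For every other $\pi$, equality at the two ends
of the interval is insufficient (Example 3.7).

We then cut the components themselves. Take a point $(j,l)$ on the boundary of
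$\la^{(k)}$ and $\mu^{(k)}$. Suppose that $\la$ and $\mu$ have equally many
nodes of the \emph{single} residue $q^{l-j}Q_k$ above this point. Theorem 4.7
says that $d_{\la\mu}$ is unchanged if we delete the $j\times l$ rectangle and
regard the two remaining pieces as separate components. Cutting first and
grouping afterwards gives a product formula for any pair $\la\succeq\mu$
(Theorem 5.2). For the numbers $d_{\la\mu}$ it contains the product formulas
of [DM], [SW], [BS1] and [BS2], and it goes beyond them already for $r=1$
(Example 5.4). No condition is imposed on $\FF$ or on the parameters. We do
not treat the gradings or the other weightings considered in [BS1], [BS2].

The proof of (0.1) uses an exact functor to place two lattices between a Weyl
module and its dual. The functor is a form of parabolic induction. It is
modelled on induction for weighted KLR algebras [We] and on the higher level
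affine Schur algebras of [MS]; see [W2] for a related use of shifted quantum
affine algebras. The lower bound in (0.1) can also be deduced from [DM] by
specializing parameters, so the upper bound is the essential point. The use of
intervals is analogous to the interval pattern embeddings for Kazhdan--Lusztig
polynomials in [WY], and for their modular versions in [BT].

\para{Notation}
\par
Modules are finitely generated left modules, and $[N]$ is the class of a
module of finite length in the Grothendieck group. Permutations act on the
left. Our $q$ is the $q^2$ of [SW].

\para{Table of contents}
\par\noindent
0. Introduction\\
1. Weyl modules and the Jantzen order\\
2. Induction from $\CS^\pi$ to $\CS$\\
3. Decomposition numbers for $\CS$ and $\CS^\pi$\\
4. Cutting a component\\
5. Product formula for an arbitrary pair

\section{Weyl modules and the Jantzen order}

\para{1.1.}
Let $\CO=\FF[[\varpi]]$, with fraction field $K$ and valuation $\val$. We lift
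the parameters to $\CO$ and denote the lifts by the same letters. Unless stated
otherwise the lifts are \emph{generic}: $q$ is not a root of unity, $Q_k\ne0$,
and $Q_k/Q_{k'}\notin q^{\ZZ}$ for $k\ne k'$. Such lifts exist. With
$t=1+\varpi$, lift $q$ to $qt$, and lift $Q_k$ to a polynomial in $t$ of degree
$k+1$ with non-zero constant term. The node $x$ in row $a$ and column $b$ of
component $k$ has \emph{content} $c_x=q^{b-a}Q_k\in\CO$. Its \emph{residue} is
the image of $c_x$ in $\FF$.

Let $\HH=\HH_n$ be the polynomial affine Hecke algebra. It is generated by
$P=\CO[X_1,\dots,X_n]$ and $T_1,\dots,T_{n-1}$, subject to the braid relations
and
\[
(T_i-q)(T_i+1)=0,\quad T_iX_iT_i=qX_{i+1},\quad T_iX_j=X_jT_i\ \ (j\ne i,i+1).
\]
The $T_w$ ($w\in\FS_n$) form a basis of $\HH$ over $P$ on either side. The
element $T_i$ commutes with $s_i$-invariant polynomials, and
\begin{equation*}\tag{1.1.1}
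fT_w\in T_w\,w^{-1}(f)+\sum_{\ell(w')<\ell(w)}T_{w'}P\qquad(f\in P).
\end{equation*}
Let $*$ be the anti-involution fixing all $T_i$ and $X_i$. The Ariki--Koike
algebra $\CH$ is the quotient of $\HH$ by the relation $\prod_k(X_1-Q_k)=0$.

\para{1.2.}
A \emph{word} $\mu$ is a sequence made of non-negative integers with sum $n$,
called parts, and of the bars $|_1,\dots,|_r$, each occurring once. Parts equal
to $0$ may be inserted or deleted freely. The word is \emph{ordered} if its
bars appear in increasing order. An $r$-composition is identified with the
ordered word $|_1\,\mu^{(1)}\cdots|_r\,\mu^{(r)}$.

The parts of $\mu$ divide $\{1,\dots,n\}$ into consecutive segments, with Young
subgroup $\FS_\mu$. Let $a_k(\mu)$ be the sum of the parts to the left of
$|_k$, and put
\[
x_\mu=\sum_{w\in\FS_\mu}T_w,\qquad
u_\mu=\prod_k\prod_{i\le a_k(\mu)}(X_i-Q_k),\qquad
m_\mu=u_\mu x_\mu=x_\mu u_\mu .
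\]
For $\omega=|_1\cdots|_r\,1\cdots1$ we have $m_\omega=1$. Put
$M^\mu=m_\mu\CH$. This is zero if $\mu$ begins with a positive part. We take
\[
\CS_\CO=\bigoplus_{\mu,\nu\ \mathrm{ordered}}\Hom_\CH(M^\nu,M^\mu),\qquad
\CS=\CS_\CO\otimes\FF,\qquad \CS_K=\CS_\CO\otimes K.
\]
The algebra $\CS(\varLambda)$ of [SW], for a saturated set $\varLambda$, is
Morita equivalent to an idempotent truncation of $\CS$ and has the same numbers
$d_{\la\mu}$ for $\la,\mu\in\varLambda$. We regard a module $N$ as the functor
which sends $\mu$ to the weight space $N(\mu)$.

\para{1.3.}
We recall the results of [DJM, \S\S4--6]. Let $\la$ be an $r$-partition and
$\mu$ an ordered word. A tableau in $\CT(\la,\mu)$ assigns a part of $\mu$ to
each node of $\la$, a part of size $a$ being used $a$ times. Parts are ordered
by their position in $\mu$. The entries must increase weakly along rows and
strictly down columns, and component $k$ may use only parts to the right of
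$|_k$.

Number the nodes of $\la$ along successive rows. For $\sS\in\CT(\la,\mu)$,
choose $w_\sS\in\FS_n$ sending each $i$ into the segment given by the entry of
the $i$th node. Put
\[
m_\sS=\sum_{w\in\FS_\mu w_\sS\FS_\la}T_wu_\la .
\]
There is a homomorphism $\varphi_\sS:M^\la\to M^\mu$ with
$m_\la\mapsto m_\sS$. The algebra $\CS_\CO$ has an anti-involution given by
$\varphi^*(m_\mu)=\varphi(m_\nu)^*$ for $\varphi:M^\nu\to M^\mu$. The products
$\varphi_\sS\varphi_\sT^*$, with $\sS,\sT$ of the same shape, form a cellular
basis, and $\CS$ is quasi-hereditary for the dominance order $\trianglerighteq$.

The Weyl module $\Delta_\CO(\la)$ has $\la$-weight space $\CO v_\la$, and its
$\mu$-weight space has basis $\{\varphi_\sS v_\la\mid\sS\in\CT(\la,\mu)\}$. It
carries a symmetric $*$-contravariant form with $\langle v_\la,v_\la\rangle=1$.
For generic lifts, $\CS_K$ is split semisimple with simple modules
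$\Delta_K(\la)$. Whenever $\Delta_K(\la)$ is simple, let
$\nabla_\CO(\la)\supset\Delta_\CO(\la)$ be the dual lattice. Reducing this
inclusion modulo $\varpi$ gives a map $\Delta(\la)\to\nabla(\la)$ to the
costandard module, with image $L(\la)$.

\para{1.4.}
For $\la\triangleright\nu$, put
\begin{equation*}\tag{1.4.1}
J_{\la\nu}=\sum_{\la\setminus R=\nu\setminus R'}
(-1)^{\operatorname{leg}R+\operatorname{leg}R'}
\val\bigl(c_{f(R)}-c_{f(R')}\bigr).
\end{equation*}
Here $R$ and $R'$ run over the removable rim hooks of $\la$ and $\nu$,
$\operatorname{leg}$ is the leg length, and the foot $f(R)$ is the leftmost node
in the lowest row of $R$. Put $J_{\la\nu}=0$ for all other pairs. Let
$\Delta(\la)_i$ be the image of $\Delta_\CO(\la)\cap\varpi^i\nabla_\CO(\la)$ in
$\Delta(\la)$. The sum formula of James and Mathas [JM, Theorem 4.3], written as
in [LM, \S2], states that for generic lifts
\begin{equation*}\tag{1.4.2}
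[\nabla_\CO(\la)/\Delta_\CO(\la)]=\sum_{i>0}[\Delta(\la)_i]
=\sum_\nu J_{\la\nu}[\Delta(\nu)].
\end{equation*}

If $J_{\la\nu}\ne0$ we speak of a \emph{move} from $\la$ to $\nu$. A move
changes at most two components, and $J_{\la\nu}$ depends only on these
components and their parameters. The moves which change two components are the
transfers of a rim hook to a later component that keep its length and the
residue of its foot. The \emph{Jantzen order} is defined by $\la\succeq\mu$ if
$\mu$ is reached from $\la$ by a sequence of moves. We write
$[\mu,\la]=\{\nu\mid\la\succeq\nu\succeq\mu\}$. The next lemma is well known
(compare [LM, \S2]).

\begin{stat}{Lemma 1.5.}
The Jantzen order is also generated by the pairs with $d_{\la\mu}\ne0$. In
particular it is independent of the lifts.
\end{stat}

\begin{proof}
Let $D=(d_{\la\mu})$ and $J=(J_{\la\mu})$. Since $\Delta(\la)_1$ is the radical
of $\Delta(\la)$, (1.4.2) gives, for $\la\ne\mu$,
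\begin{equation*}\tag{1.5.1}
d_{\la\mu}\le(JD)_{\la\mu},\qquad
d_{\la\mu}=0\iff(JD)_{\la\mu}=0 .
\end{equation*}
By induction on $\la$ it follows that $d_{\la\mu}\ne0$ implies $\la\succeq\mu$.
Conversely, $JD$ and $D^{-1}$ lie in the incidence algebra of the order
generated by $D$, and hence so does $J$.
\end{proof}

\para{1.6.}
In this paragraph and in Lemma 1.7 we assume only that $q$ is not a root of
unity and that all $Q_k\ne0$ in $\CO$. Call $\la$ \emph{separated} if
$c_x/c_y\notin\{1,q,q^{-1}\}$ for nodes $x,y$ in different components, and no
node outside component $k$ has content $Q_k$. For generic lifts every $\la$ is
separated. Put
\[
\zeta(a,b)=\frac{a-qb}{a-b},\qquad\text{so that}\quad
\zeta(a,b)+\zeta(b,a)=q+1.
\]
For separated $\la$ there is an $\CH\otimes K$-module $V^\la$ with basis
$v_\Ft$, indexed by the standard tableaux of shape $\la$, such that
\begin{equation*}\tag{1.6.1}
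X_iv_\Ft=c_iv_\Ft,\qquad
(T_i+1)v_\Ft=\zeta(c_i,c_{i+1})(v_\Ft+v_{s_i\Ft}).
\end{equation*}
Here $c_i$ is the content of the node containing $i$, and $v_{s_i\Ft}=0$ if
$s_i\Ft$ is not standard. For indeterminate parameters this is the seminormal
form of [AK], normalized as in [HR]. It specializes because no denominator
vanishes. The module $V^\la$ is simple, since the $v_\Ft$ have distinct weights
for $P$ and $\zeta(c_i,c_{i+1})\ne0$ when $s_i\Ft$ is standard.

Let $\mu(\Ft)$ be obtained from $\Ft$ by replacing each $i$ by the part of
$\mu$ whose segment contains $i$. Put $v_\sT=\sum_{\mu(\Ft)=\sT}v_\Ft$. We
obtain the following variant of the orthogonal basis of [JM].

\begin{stat}{Lemma 1.7.}
Let $\la$ be separated.
\begin{enumerate}
\item If a column of $\mu(\Ft)$ has a repeated entry, then $x_\mu v_\Ft=0$.
Otherwise $x_\mu v_\Ft=\prod\zeta(c_i,c_j)\,v_{\mu(\Ft)}\ne0$, the product being
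over the pairs $i<j$ lying in a common segment of $\mu$.
\item The $\CS_K$-module $\mu\mapsto m_\mu V^\la$ is simple and isomorphic to
$\Delta_K(\la)$. Its $\mu$-weight space has basis
$\{v_\sT\mid\sT\in\CT(\la,\mu)\}$.
\end{enumerate}
\end{stat}

\begin{proof}
(i) Fix $\sT=\mu(\Ft)$. The standard tableaux giving $\sT$ are connected by the
$s_i\in\FS_\mu$, and their span is stable under the corresponding $T_i$. By
(1.6.1), a vector $\sum b_\Ft v_\Ft$ is a $q$-eigenvector of $T_i$ exactly when
$b_\Ft=b_{s_i\Ft}$ if both tableaux are standard, and $b_\Ft=0$ if $i,i+1$ lie
in one column. So $x_\mu$ kills the span if $\sT$ has a repetition in a column.
Otherwise $x_\mu v_\Ft=\beta(\Ft)v_\sT$ for scalars $\beta(\Ft)$. From
$x_\mu(T_i+1)=(q+1)x_\mu$, and from the value of $x_\mu v_\sT$, we get
\[
\zeta(c_{i+1},c_i)\beta(\Ft)=\zeta(c_i,c_{i+1})\beta(s_i\Ft),\qquad
\sum_\Ft\beta(\Ft)=\sum_{w\in\FS_\mu}q^{\ell(w)}\ne0 .
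\]
These equations determine $\beta$. The stated product satisfies the first. It
satisfies the second by the identity
\[
\sum_{w\in\FS_a}\ \prod_{i<j}\zeta(z_{w(i)},z_{w(j)})=\sum_{w\in\FS_a}q^{\ell(w)}
\]
of [Mac, III (1.4)], because non-standard orderings contribute a factor
$\zeta(qz,z)=0$. Two nodes with the same entry in $\sT$ and contents $z,qz$ are
neighbours in a row. Hence the product is non-zero for standard $\Ft$.

(ii) We have $u_\mu v_\Ft=0$ exactly when, for some $k$, the first node of
component $k$ contains a number at most $a_k(\mu)$. With (i) this gives the
basis. The inclusion $m_\mu V^\la\to V^\la$ and the surjection
$V^\la\to m_\mu V^\la$ are given by elements of $\CS_K$, so the module is
simple. It has the weight multiplicities of $\Delta_K(\la)$. It is therefore
the simple head of $\Delta_K(\la)$, and equals $\Delta_K(\la)$ by dimension.
\end{proof}

\section{Induction from $\CS^\pi$ to $\CS$}

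\para{2.1.}
Let $\CA$ be the $\CO$-linear category whose objects are all words, with
morphisms from $\nu$ to $\mu$ given by
\[
\CA(\nu,\mu)=\HH m_\nu\cap m_\mu\HH,\qquad (hm_\nu)\circ g=hg .
\]
Since $\HH$ is free over the Hecke algebra of $\FS_\mu$, the set $x_\mu\HH$ is
the common $q$-eigenspace of the $T_i$ with $s_i\in\FS_\mu$. Cancelling $u_\mu$,
we find
\begin{equation*}\tag{2.1.1}
m_\mu\HH=\{h\in u_\mu\HH\mid T_ih=qh\text{ for all }s_i\in\FS_\mu\}.
\end{equation*}
There is a similar description of $\HH m_\mu$. In particular both are pure
$\CO$-submodules of $\HH$. Note also that the $X_i-Q_k$ are pairwise
non-associate primes of $P$.

An element $g\in\CA(\nu,\mu)$ induces the map $M^\nu\to M^\mu$ with
$m_\nu\mapsto g$. By the next lemma, $\CS_\CO$ is a quotient of the full
subcategory $\CA^{\rm ord}$ of ordered words.

\begin{stat}{Lemma 2.2.}
For ordered words $\nu,\mu$, the map $\CA(\nu,\mu)\to\Hom_\CH(M^\nu,M^\mu)$ is
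surjective.
\end{stat}

\begin{proof}
In view of $*$ and the cellular basis, it suffices to show that
$m_\sS\in\CA(\la,\mu)$. Clearly $m_\sS\in\HH m_\la\cap x_\mu\HH$. Fix $k$, and
put $a=a_k(\la)$ and $b=a_k(\mu)$. Every $w\in\FS_\mu w_\sS\FS_\la$ satisfies
$w\{1,\dots,a\}\supset\{1,\dots,b\}$. Write $w=w_1w_2$, with
$w_2\in\FS_a\times\FS_{n-a}$ and $w_1$ minimal in its coset. Then $w_1$ fixes
$1,\dots,b$, so $T_{w_1}$ commutes with $X_1,\dots,X_b$. Also $T_{w_2}$ commutes
with $\prod_{i\le a}(X_i-Q_k)$. Thus $T_wu_\la$ is divisible on the left by
$\prod_{i\le b}(X_i-Q_k)$. These products are coprime for different $k$, so
$m_\sS\in u_\mu\HH$. Now apply (2.1.1).
\end{proof}

\para{2.3.}
Let $\{1,\dots,r\}=B_1\sqcup B_2$ and $n=n_1+n_2$. Let $\CA_1$ and $\CA_2$ be
the categories defined by $(n_1,B_1)$ and $(n_2,B_2)$. Put
$\HH_{12}=\HH_{n_1}\otimes\HH_{n_2}\subset\HH$. For objects $\nu'$ of $\CA_1$
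and $\nu''$ of $\CA_2$, the concatenated word satisfies
\[
m_{\nu'\nu''}=z\,(m_{\nu'}\otimes m_{\nu''}),\qquad
z=\prod_{k\in B_2}\prod_{i\le n_1}(X_i-Q_k).
\]
As $z$ is central in $\HH_{12}$, multiplication by $z$ defines a functor
$\CA_1\otimes\CA_2\to\CA$. Moreover
\begin{equation*}\tag{2.3.1}
\CA_1(\nu',\mu')\otimes\CA_2(\nu'',\mu'')
=\HH_{12}(m_{\nu'}\otimes m_{\nu''})\cap(m_{\mu'}\otimes m_{\mu''})\HH_{12},
\end{equation*}
because both sides are pure in $\HH_{12}$ and they agree over $K$.

\para{2.4.}
Every element of $\HH$ is uniquely a sum $\sum T_wh_w$, where $h_w\in\HH_{12}$
and $w$ runs over the minimal representatives of
$\FS_n/(\FS_{n_1}\times\FS_{n_2})$. Its \emph{degree} is the largest $\ell(w)$
with $h_w\ne0$. Its \emph{top} is the sum of the terms of this length.

Fix a word $\mu$. The minimal representatives $d$ of the double cosets
$\FS_\mu\backslash\FS_n/(\FS_{n_1}\times\FS_{n_2})$ correspond to the ways of
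splitting each part of $\mu$ into a first and a second summand, the first
summands adding up to $n_1$. The first summands and the bars from $B_1$ form a
word $\mu'_d$. The second summands and the bars from $B_2$ form a word
$\mu''_d$. Let $\xi_d$ be the sum of the $T_w$ over the minimal representatives
$w$ lying in $\FS_\mu d$, and let $w_d$ be the longest of these $w$. Then
$x_\mu T_d=\xi_dx_{\mu'_d\mu''_d}$, and
\[
x_\mu\HH=\bigoplus_d\xi_d\,x_{\mu'_d\mu''_d}\HH_{12}.
\]
Hence the top of an element of $x_\mu\HH$ is a sum of terms $T_{w_d}b_d$ with
$b_d\in x_{\mu'_d\mu''_d}\HH_{12}$. Put
\[
y_d=\prod_{k\in B_1}\ \prod_{i>n_1,\ d(i)\le a_k(\mu)}(X_i-Q_k).
\]

\begin{stat}{Lemma 2.5.}
For each $d$ there is $h_d\in\HH$ with top $T_{w_d}y_d$ such that
$h_dm_{\mu'_d\mu''_d}$ belongs to $\CA(\mu'_d\mu''_d,\mu)$.
\end{stat}

\begin{proof}
Starting from $\mu'_d\mu''_d$, move the letters of $\mu''_d$ to the left, one
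exchange at a time, until we reach $\mu$ with each part replaced by its two
summands. Then merge the summands. To each step $\kappa\to\kappa^+$ we attach a
morphism $hm_\kappa\in\CA(\kappa,\kappa^+)$.

If a bar moves to the left, then $u_{\kappa^+}$ divides $u_\kappa$ and we take
$h=1$. If a part moves to the left across a bar, we take
$h=u_{\kappa^+}/u_\kappa$. If two parts are exchanged, we take $h=T_w$, where
$w$ exchanges their segments; then $T_wm_\kappa=m_{\kappa^+}T_w$. For the
merging we take the sum of the $T_w$ over the minimal representatives of
$\FS_\mu/\FS_\kappa$; then $hm_\kappa=m_\mu$.

Let $h_d$ be the product of these elements. The longest permutations in the
factors multiply to $w_d$, and their lengths add. A position $i>n_1$ crosses the
bar $|_k$, for $k\in B_1$, exactly when $d(i)\le a_k(\mu)$. So the top of $h_d$
is $T_{w_d}y_d$, by (1.1.1).
\end{proof}

\begin{stat}{Proposition 2.6.}
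For all $\nu',\nu''$, composition with the morphisms of Lemma 2.5 gives a
bijection
\[
\bigoplus_d\CA_1(\nu',\mu'_d)\otimes\CA_2(\nu'',\mu''_d)
\longrightarrow\CA(\nu'\nu'',\mu),\qquad (g_d)\mapsto\sum_dh_dzg_d .
\]
\end{stat}

\begin{proof}
If $g_d\ne0$, then $h_dzg_d$ has top $T_{w_d}y_dzg_d$. The $w_d$ are distinct,
so the map is injective.

Let $0\ne a\in\CA(\nu'\nu'',\mu)$, and write $a=u_\mu b$ with $b\in x_\mu\HH$.
By 2.4 and (1.1.1), the top of $a$ is a sum of terms $T_{w_d}a_d$ with
\[
a_d\in d^{-1}(u_\mu)\,x_{\mu'_d\mu''_d}\HH_{12}\ \cap\ \HH_{12}m_{\nu'\nu''}.
\]
The polynomial $d^{-1}(u_\mu)$ is $y_d\,(u_{\mu'_d}\otimes u_{\mu''_d})$ times an
$\FS_{\mu'_d\mu''_d}$-invariant polynomial. Hence $a_d=y_de$ with
$e\in(m_{\mu'_d}\otimes m_{\mu''_d})\HH_{12}$.

Now $y_d$ divides $y=\prod_{k\in B_1}\prod_{i>n_1}(X_i-Q_k)$, which is central in
$\HH_{12}$ and coprime to $u_{\nu'\nu''}$. We have
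$ey=ye\in\HH_{12}u_{\nu'\nu''}$. Since $\HH_{12}$ is free over $P$, it follows
that $e\in\HH_{12}u_{\nu'\nu''}$. Cancelling $y_d$ also gives $eT_i=qe$ for
$s_i\in\FS_{\nu'\nu''}$. As in (2.1.1), we conclude that $e=zg_d$ with
$g_d\in\HH_{12}(m_{\nu'}\otimes m_{\nu''})$.

The central element $z$ is coprime to $u_{\mu'_d}\otimes u_{\mu''_d}$. The same
argument on the other side therefore gives
$g_d\in(m_{\mu'_d}\otimes m_{\mu''_d})\HH_{12}$. By (2.3.1), $g_d$ lies in the
$d$th summand. Finally $a-\sum h_dzg_d$ is zero or has smaller degree than $a$,
and surjectivity follows by induction.
\end{proof}

\para{2.7.}
Write $\CS_\CO(n_B,B)$ for the algebra of rank $n_B$ with parameters
$(Q_k)_{k\in B}$. For a set partition $\pi$, put
\[
\CS^\pi_\CO=\bigoplus_{\sum n_B=n}\ \bigotimes_{B\in\pi}\CS_\CO(n_B,B),\qquad
\CS^\pi=\CS^\pi_\CO\otimes\FF .
\]
Let $\Delta^\pi(\la)$ be the outer tensor product of the $\Delta(\la^B)$. Define
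$\nabla^\pi(\la)$, $L^\pi(\la)$ and the versions over $\CO$ and $K$ in the same
way. Then $[\Delta^\pi(\la):L^\pi(\mu)]=d^\pi_{\la\mu}$.

\begin{stat}{Theorem 2.8.}
There is an $(\CS_\CO,\CS^\pi_\CO)$-bimodule, finitely generated and projective
on the right, such that the associated tensor functor $\Phi$ satisfies
$\Phi\Delta^\pi_K(\la)\simeq\Delta_K(\la)$ for all $\la$. In particular $\Phi$ is
exact, commutes with base change and preserves $\CO$-freeness.
\end{stat}

\begin{proof}
By composing functors we may assume $\pi=\{B_1,B_2\}$, and we fix $n_1,n_2$. By
Lemma 2.2, an $\CS^\pi_\CO$-module $N$ is a module over
$\CA_1^{\rm ord}\otimes\CA_2^{\rm ord}$. For an ordered word $\mu$, let
$(\Phi N)(\mu)$ be the tensor product over this category of the right module
$(\nu',\nu'')\mapsto\CA(\nu'\nu'',\mu)$ with $N$. This defines an
$\CA^{\rm ord}$-module $\Phi N$. By Proposition 2.6 the right module is a sum of
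representable functors, so that, naturally in $N$,
\begin{equation*}\tag{2.8.1}
(\Phi N)(\mu)\simeq\bigoplus_dN(\mu'_d,\mu''_d).
\end{equation*}

Take $N=\Delta^\pi_K(\la)$. The conditions on a tableau concern one component at
a time. Hence $\Phi N$ and $\Delta_K(\la)$ have the same dimension, by (2.8.1).
For $\mu=\omega$, every pair $(\mu'_d,\mu''_d)$ consists of the words $\omega$ of
$\CA_1$ and $\CA_2$. Proposition 2.6 then gives
\[
(\Phi N)(\omega)\simeq\HH z\otimes_{\HH_{12}}
\bigl(V^{\la^{B_1}}\otimes V^{\la^{B_2}}\bigr),
\]
and $\HH z\simeq\HH$ as a bimodule. By (1.6.1), the $v_\Ft$ with $1,\dots,n_1$ in
the components from $B_1$ span an $\HH_{12}$-submodule of $V^\la$ isomorphic to
$V^{\la^{B_1}}\otimes V^{\la^{B_2}}$. Frobenius reciprocity and a count of
standard tableaux give $(\Phi N)(\omega)\simeq V^\la$. A simple module with
non-zero $\omega$-weight space is determined by that weight space. So
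$\Delta_K(\la)$ is a composition factor of $\Phi N$, and hence equals it.

If $N$ is projective over $\CS^\pi_\CO$, then $\Phi N$ is $\CO$-free by (2.8.1).
It thus embeds in a sum of modules $\Delta_K(\la)$, and the action of
$\CA^{\rm ord}$ factors through $\CS_\CO$. By right exactness this holds for
every $N$. The required bimodule is $\Phi(\CS^\pi_\CO)$, which is projective on
the right by (2.8.1).
\end{proof}

\section{Decomposition numbers for $\CS$ and $\CS^\pi$}

\para{3.1.}
Write $J=J^\pi+J^{\mix}$. Here $J^\pi$ retains the entries $J_{\la\nu}$ with
$\alpha_\pi(\la)=\alpha_\pi(\nu)$, and $J^{\mix}$ retains the others. A move
preserves $\alpha_\pi$ exactly when it takes place within one group $B$, and
then $J_{\la\nu}=J_{\la^B\nu^B}$. Pass from $\Delta^\pi_\CO(\la)$ to
$\nabla^\pi_\CO(\la)$ by enlarging one tensor factor at a time. Applying (1.4.2)
to each factor, and using $[\Delta(\nu^B)]=[\nabla(\nu^B)]$, we obtain
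\begin{equation*}\tag{3.1.1}
[\nabla^\pi_\CO(\la)/\Delta^\pi_\CO(\la)]=\sum_\nu J^\pi_{\la\nu}[\Delta^\pi(\nu)].
\end{equation*}
Two lattices in the same $\CS_K$-module have reductions with the same
composition factors. So Theorem 2.8 gives
\begin{equation*}\tag{3.1.2}
[\Phi\Delta^\pi(\nu)]=[\Delta(\nu)].
\end{equation*}

\begin{stat}{Proposition 3.2.}
The lattices $Y_\la=\Phi\Delta^\pi_\CO(\la)\subset Y'_\la=\Phi\nabla^\pi_\CO(\la)$
can be embedded in $\Delta_K(\la)$ so that
\[
\Delta_\CO(\la)\subset Y_\la\subset Y'_\la\subset\nabla_\CO(\la),
\]
and
\begin{equation*}\tag{3.2.1}
[Y_\la/\Delta_\CO(\la)]+[\nabla_\CO(\la)/Y'_\la]
=\sum_\nu J^{\mix}_{\la\nu}[\Delta(\nu)].
\end{equation*}
\end{stat}

\begin{proof}
Scale the isomorphism of Theorem 2.8 so that $Y_\la(\la)=\CO v_\la$. By
exactness, (3.1.1) and (3.1.2),
\begin{equation*}\tag{3.2.2}
[Y'_\la/Y_\la]=\sum_\nu J^\pi_{\la\nu}[\Delta(\nu)].
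\end{equation*}
Only $\nu\triangleleft\la$ occur here, so $Y'_\la(\la)=\CO v_\la$ as well. Since
$v_\la$ generates $\Delta_\CO(\la)$, we have $\Delta_\CO(\la)\subset Y_\la$. By
contravariance,
$\langle Y'_\la,\CS_\CO v_\la\rangle=\langle Y'_\la(\la),v_\la\rangle=\CO$. Thus
$Y'_\la\subset\nabla_\CO(\la)$. Subtracting (3.2.2) from (1.4.2) gives (3.2.1).
\end{proof}

We can now prove (0.1). Put $D^\pi=(d^\pi_{\la\mu})$. Inequalities between
matrices are meant entry by entry.

\begin{stat}{Theorem 3.3.}
For any set partition $\pi$, the matrix $A$ with entries
$a_{\la\mu}=[\Phi L^\pi(\la):L(\mu)]$ satisfies
\[
D=D^\pi A,\qquad I\le A\le I+J^{\mix}D .
\]
Consequently $D^\pi\le D\le D^\pi+D^\pi J^{\mix}D$.
\end{stat}

\begin{proof}
The equality follows from (3.1.2) and exactness. Reducing the inclusions of
Proposition 3.2 modulo $\varpi$ gives maps
\begin{equation*}\tag{3.3.1}
\Delta(\la)\xrightarrow{\ f\ }\Phi\Delta^\pi(\la)\xrightarrow{\ g\ }
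\Phi\nabla^\pi(\la)\xrightarrow{\ h\ }\nabla(\la).
\end{equation*}
The image of $hgf$ is $L(\la)$. The image of $g$ is $\Phi L^\pi(\la)$, because
$\Phi$ is exact. Hence
\[
[L(\la)]\le[\Phi L^\pi(\la)]\le
[L(\la)]+[\operatorname{Coker}f]+[\operatorname{Ker}h].
\]
Now $\operatorname{Coker}f$ is a quotient of $Y_\la/\Delta_\CO(\la)$, and
$\operatorname{Ker}h$ is isomorphic to the submodule of $\nabla_\CO(\la)/Y'_\la$
killed by $\varpi$. So (3.2.1) gives the upper bound for $A$.
\end{proof}

\para{3.4.}
By Lemma 1.5, the inequality $D^\pi\le D$ and Brauer reciprocity, both $\CS$ and
$\CS^\pi$ are quasi-hereditary for the order $\succeq$. Let $\Gamma=[\mu,\la]$.
Take the category of $\CS$-modules whose composition factors are among the
$L(\nu)$ with $\nu\preceq\la$. Let $\CC_\Gamma$ be its quotient by the Serre
subcategory generated by the $L(\nu)$ with $\nu\notin\Gamma$. Define
$\CC^\pi_\Gamma$ in the same way from $\CS^\pi$.

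These are highest weight categories with poset $\Gamma$. Their standard and
costandard objects are the images of the original ones. Passing to them does not
change the groups $\Ext^i(\Delta(\nu),N)$, for $\nu\in\Gamma$ and $N$ in the
subcategory above (see [D2, Appendix A3]).

\begin{stat}{Theorem 3.5.}
Let $\FF$ and the parameters be arbitrary. Let $\pi$ be any set partition of
$\{1,\dots,r\}$, and let $\Gamma=[\mu,\la]$ with $\la\succeq\mu$. The following
are equivalent.
\begin{enumerate}
\item $\alpha_\pi$ is constant on $\Gamma$.
\item $d_{\nu\kappa}=\prod_{B\in\pi}d_{\nu^B\kappa^B}$ for all
$\nu,\kappa\in\Gamma$.
\item There is an equivalence $\CC^\pi_\Gamma\simeq\CC_\Gamma$ sending
$\Delta^\pi(\nu)$ to $\Delta(\nu)$ for all $\nu\in\Gamma$.
\end{enumerate}
\end{stat}

\begin{proof}
An equivalence as in (iii) also matches the simple heads, so (iii) implies (ii).
By Lemma 1.5, each element of $\Gamma$ is reached from $\la$ by a chain of
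non-zero decomposition numbers, and this chain lies in $\Gamma$. Under (ii) each
step preserves $\alpha_\pi$. So (ii) implies (i).

Assume (i). By (3.1.2), the composition factors of $\Phi L^\pi(\nu)$ are among
those of $\Delta(\nu)$. Hence $\Phi$ induces an exact functor
$\CC^\pi_\Gamma\to\CC_\Gamma$. Let $\nu,\kappa\in\Gamma$. If
$J_{\nu\tau}d_{\tau\kappa}\ne0$, then $\tau\in\Gamma$, and so
$J^{\mix}_{\nu\tau}=0$. By (3.2.1), we conclude:

\medskip\noindent
(3.5.1)\quad For $\nu,\kappa\in\Gamma$, neither $Y_\nu/\Delta_\CO(\nu)$ nor
$\nabla_\CO(\nu)/Y'_\nu$ has $L(\kappa)$ as a composition factor.
\medskip

Consider (3.3.1) for $\nu$. The kernels and cokernels of $f$ and $h$ are
subquotients of these two modules. Thus $f$ and $h$ are isomorphisms in
$\CC_\Gamma$, while $g$ remains non-zero. So our functor preserves standard
objects, costandard objects, and the non-zero maps between them.

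In a highest weight category, $\Ext^i(\Delta(\nu),\nabla(\kappa))$ is
one-dimensional if $i=0$ and $\nu=\kappa$, and is zero otherwise. The functor is
therefore bijective on all these groups. The standard objects generate the
bounded derived category, and so do the costandard objects. Hence the derived
functor is fully faithful and essentially surjective. An exact functor inducing
a derived equivalence is an equivalence, and (iii) follows.
\end{proof}

Put $d_{\la\mu}(v)=\sum_i[\Delta(\la)_i/\Delta(\la)_{i+1}:L(\mu)]\,v^i$, using
the same lifts for all the algebras. The first formula below extends [W1] to
arbitrary $\pi$.

\begin{stat}{Corollary 3.6.}
Suppose that $\la\succeq\mu$ and that $\alpha_\pi$ is constant on $[\mu,\la]$.
Then, for $X=\Delta$ and for $X=L$,
\[
d_{\la\mu}(v)=\prod_{B}d_{\la^B\mu^B}(v),\qquad
\Ext^*_\CS(\Delta(\mu),X(\la))\simeq\bigotimes_{B}\Ext^*(\Delta(\mu^B),X(\la^B)).
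\]
\end{stat}

\begin{proof}
The second formula follows from 3.4, Theorem 3.5 and the K\"unneth formula. For
the first, let $P(\mu)$ and $P^\pi(\nu)$ be the projective covers of $L(\mu)$ and
$L^\pi(\nu)$ over $\CO$. Then $d_{\la\mu}(v)=\sum v^e$, where $\varpi^e$ runs
over the elementary divisors of the inclusion obtained by applying
$\Hom(P(\mu),-)$ to $\Delta_\CO(\la)\subset\nabla_\CO(\la)$. By (3.5.1) we may use
$Y_\la\subset Y'_\la$ instead. By Theorem 2.8, the functor $\Hom(P(\mu),\Phi-)$
is represented by $\bigoplus_\nu P^\pi(\nu)^{\oplus a_{\nu\mu}}$. Since
$d_{\la\mu}=d^\pi_{\la\mu}$, we have $d^\pi_{\la\nu}a_{\nu\mu}=0$ for $\nu\ne\mu$.
So only the one summand $P^\pi(\mu)$ contributes. The resulting inclusion is the
tensor product of those for the pairs $(\la^B,\mu^B)$.
\end{proof}

\para{Example 3.7.}
Let $\FF=\mathbb C$, let $q\in\mathbb C^\times$ not be a root of unity, and let
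$Q_1=Q_2=Q_3=1$. Use the lifts $q$ and $1+k\varpi$. We encode a $3$-partition by
an arrangement of $112233$: if $k$ stands in places $a<b$, then the $k$th
component is $(b-2,a-1)$. By (1.4.1), a move exchanges two letters $k>k'$ with $k$
to the left of $k'$. Its coefficient is $(-1)^s$, where $s$ counts the letters $k$
and $k'$ between them. Take $\pi=\{\{1,3\},\{2\}\}$ and
\[
\la=123123=((2),(3,1),(4,2)),\qquad \mu=112233=(\emptyset,(2,2),(4,4)).
\]
By (1.5.1), $d_{\nu\mu}=1$ for $\nu=121233$ and $112323$. It follows that
$d_{\nu\mu}=0$ for $\nu=122133$ and $113223$, and that $d_{\nu\mu}\ne0$ for
$\nu=121323$. These last three are the targets of the moves from $\la$. Hence
\[
\alpha_\pi(\la)=\alpha_\pi(\mu),\qquad d_{\la\mu}\ne0,\qquad
d^\pi_{\la\mu}=0,\qquad (J^{\mix}D)_{\la\mu}=0 .
\]
So the error term $D^\pi J^{\mix}D$ in Theorem 3.3 cannot be replaced by
$J^{\mix}D$.

Any $\pi$ whose groups are not all consecutive has indices $k_1<k_2<k_3$ with
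$k_1,k_3$ in one group and $k_2$ in another. Place the example in these
components, leave the others empty, and take their parameters in other
$q$-orbits. This shows that $\alpha_\pi(\la)=\alpha_\pi(\mu)$ alone implies the
product formula for all parameters only when the groups are consecutive.

\section{Cutting a component}

\para{4.1.}
In 4.1--4.3 the parameters are as in 1.6. Allot to each component a number of
rows, enough for the multipartitions under consideration, and number all these
rows $1,\dots,m$ in order. Every $\mu\in\ZZ_{\ge0}^m$ with sum $n$ is then an
ordered word. The entries of a tableau $\sT$ are now row numbers, and
$\sT(x)\ge\row(x)$. Let $p_i(z)=\prod(z-Q_k)$, the product being over the bars
$|_k$ between rows $i$ and $i+1$.

We define two kinds of elements of $\CS_\CO$ from the steps in the proof of Lemma
2.5; splitting a part is given by an inclusion. The element $F_i^{(a)}$ splits $a$
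from the end of part $i$, moves it to the right across the bars, and merges it
with part $i+1$. For $f\in\CO[z]$, the element $E_i^{(a)}[f]$ splits $a$ from the
beginning of part $i+1$, multiplies by $\prod f(X_s)$ over this segment, moves it
to the left across the bars, and merges it with part $i$. Since $*$ reverses each
step, $(F_i^{(a)})^*=E_i^{(a)}[1]$. For a separated shape, Lemma 1.7 gives
\begin{align*}
F_i^{(a)}v_\sT&=\sum_Z\ \prod_{x\in Z}\Bigl(\prod_{\sT(y)=i+1}\zeta(c_x,c_y)\Bigr)
\,v_{\sT+Z},\tag{4.1.1}\\
E_i^{(a)}[f]v_\sT&=\sum_Z\ \prod_{x\in Z}\Bigl(f(c_x)p_i(c_x)
\prod_{\sT(y)=i}\zeta(c_y,c_x)\Bigr)\,v_{\sT-Z}.\tag{4.1.2}
\end{align*}
Here $Z$ runs over the sets of $a$ nodes with entry $i$ in (4.1.1), and with entry
$i+1$ in (4.1.2). The filling $\sT\pm Z$ is obtained by changing these entries by
$\pm1$, and the term is omitted unless this filling is a tableau in the sense of
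1.3. We take $v_\la$ to be the vector $v_\sT$ with $\sT(x)=\row(x)$.

\begin{stat}{Lemma 4.2.}
Let $\la$ be separated and $\mu\in\ZZ^m_{\ge0}$. The lattice $\Delta_\CO(\la)(\mu)$
is spanned by products of the $F_i^{(a)}$ applied to $v_\la$. A vector of
$\Delta_K(\la)(\mu)$ lies in $\nabla_\CO(\la)$ if and only if every product of the
$E_i^{(a)}[f]$ leading from $\mu$ to $\la$ sends it into $\CO v_\la$.
\end{stat}

\begin{proof}
We use the classical $q$-Schur algebra, as in [DR]. Its standard basis is indexed
by $m\times m$ matrices and acts on $\bigoplus x_\mu\CH$. The map $\varphi_\sS$ is
the restriction of the basis element whose matrix counts the entries $i'$ in row
$i$ of $\sS$. This matrix is upper triangular. The $F_i^{(a)}$ are the restrictions
of the basis elements whose only off-diagonal entry is $a$, in position $(i,i+1)$.
By [BLM, 3.9], every upper triangular basis element is an $\CO$-linear combination
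of products of these. This proves the first claim. The second follows by
contravariance if we use only $f=1$. Arbitrary $f$ may be allowed because
$\nabla_\CO(\la)$ is an $\CS_\CO$-module.
\end{proof}

\para{4.3.}
The ring $P^{\FS_\mu}$ acts on $M^\mu$ by left multiplication, and hence on the
weight space $N(\mu)$ of any $\CS_\CO$-module. A \emph{residue weight} $\chi$
assigns to each row $i$ a multiset of $\mu_i$ elements of $\FF$. It defines a
maximal ideal of $P^{\FS_\mu}$, and we let $N_\chi$ be the localization of $N(\mu)$
at this ideal. Since $\CO$ is complete, $N_\chi$ is a direct summand of $N(\mu)$.
It is an exact functor of $N$.

The vector $v_\sT$ has the residue weight $\chi(\sT)$ which assigns to $i$ the
residues of the nodes with entry $i$. For a multipartition $\mu$, let $\chi_\mu$
assign to each row the residues in that row of $\mu$. Applying Lemma 1.7 with
generic lifts, we see that $\dim\Delta(\nu)_\chi$ is the number of tableaux $\sT$
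of shape $\nu$ with $\chi(\sT)=\chi$. In particular the matrix
$(\dim L(\nu)_{\chi_\mu})$ is unitriangular.

\para{4.4.}
We return to generic lifts. Fix a component $k$ and integers $j,l\ge0$. We say that
$\nu$ \emph{admits the cut} $(j,l,k)$ if
\[
\nu^{(k)}_j\ge l\ge\nu^{(k)}_{j+1},\qquad\text{where }\nu_0^{(k)}=\infty .
\]
In this case delete the $j\times l$ rectangle $R$ from $\nu^{(k)}$, and replace
this component by the two components
\[
(\nu^{(k)}_1-l,\dots,\nu^{(k)}_j-l),\qquad(\nu^{(k)}_{j+1},\nu^{(k)}_{j+2},\dots).
\]
We obtain an $(r+1)$-partition $\nu^\sharp$ of $n-jl$. We use for it the parameters
\[
Q_1,\dots,Q_{k-1},\ q^lQ_k,\ q^{-j}Q_k,\ Q_{k+1},\dots,Q_r,
\]
so that every node keeps its content. These lifts are not generic, but
$\nu^\sharp$ is separated. Indeed, the contents $q^sQ_k$ have $s\ge l-j+1$ in the
first new component and $s\le l-j-1$ in the second. The $\nu^\sharp$ are exactly
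the $(r+1)$-partitions of $n-jl$ with at most $j$ rows in component $k$ and at most
$l$ columns in component $k+1$.

Put $\gamma=q^{l-j}Q_k$, and let $\iota\in\FF$ be its residue. For both $r$- and
$(r+1)$-partitions, a row is \emph{above the cut} if it belongs to a component
before $k$ or is one of the first $j$ rows of component $k$. Let $N(\nu)$ be the
number of nodes of residue $\iota$ above the cut. Then $N(\nu)-N(\nu^\sharp)$ is
independent of $\nu$.

Call a tableau $\sT$ of shape $\nu$ \emph{tight} if every node of residue $\iota$
above the cut has as its entry a row above the cut. Since $\sT(x)\ge\row(x)$, the
residue $\iota$ occurs at most $N(\nu)$ times in the rows of $\chi(\sT)$ above the
cut. Equality holds exactly when $\sT$ is tight.

Suppose that $\nu$ admits the cut and that $\sT$ is tight. If $R\ne\emptyset$, its
corner $(j,l)$ has residue $\iota$, so the entry there is its own row. The tableau
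conditions then force
\begin{equation*}\tag{4.4.1}
\sT(x)=\row(x)\quad\text{for all }x\in R .
\end{equation*}

\begin{stat}{Lemma 4.5.}
Let $\nu,\kappa$ be both $r$-partitions or both $(r+1)$-partitions, with
$\Delta(\nu)_{\chi_\kappa}\ne0$. Then $N(\kappa)\le N(\nu)$. Suppose that equality
holds. In the first case, if $\nu$ admits the cut then so does $\kappa$. In the
second case, if $\nu$ lies in the image of $\sharp$ then so does $\kappa$.
\end{stat}

\begin{proof}
Take $\sT$ of shape $\nu$ with $\chi(\sT)=\chi_\kappa$. By 4.4 we have
$N(\kappa)\le N(\nu)$, and in the case of equality $\sT$ is tight. Let $i$ be a row
below the cut such that $\nu$ has no nodes between the cut and row $i$. By
tightness, a node of residue $\iota$ with entry $i$ lies in row $i$. So row $i$ of
$\kappa$ has no more nodes of residue $\iota$ than row $i$ of $\nu$.

In the first case, apply this to row $j+1$ of component $k$. Its node in column
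$l+1$ has residue $\iota$, so $\kappa^{(k)}_{j+1}\le l$. Also $\kappa^{(k)}_j\ge l$
by (4.4.1). In the second case, apply it to row $j+1$ of component $k$ and to row
$1$ of component $k+1$. Their nodes in columns $1$ and $l+1$, respectively, have
residue $\iota$. So $\kappa^{(k)}_{j+1}=0$ and $\kappa^{(k+1)}_1\le l$.
\end{proof}

\begin{stat}{Proposition 4.6.}
If $\nu$ and $\mu$ admit the cut and $N(\nu)=N(\mu)$, then
\[
\dim\Delta(\nu)_{\chi_\mu}=\dim\Delta(\nu^\sharp)_{\chi_{\mu^\sharp}},\qquad
\dim L(\nu)_{\chi_\mu}=\dim L(\nu^\sharp)_{\chi_{\mu^\sharp}} .
\]
\end{stat}

\begin{proof}
Allot $n+j+1$ rows to each component of $\nu$. For $\nu^\sharp$ use the same rows,
with the new bar after row $j$ of component $k$. Let $1,\dots,i_0$ be the rows above
the cut. By (4.4.1), deleting $R$ is a bijection $\sT\mapsto\sT^\sharp$ between the
tight tableaux of shapes $\nu$ and $\nu^\sharp$. It matches the tableaux of residue
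weight $\chi_\mu$ with those of residue weight $\chi_{\mu^\sharp}$, all of which are
tight. This proves the first equality.

Let $W$ and $W^\sharp$ be the spans of the vectors indexed by tight tableaux. They
are sums of residue weight spaces and are stable under the operators $E$. The spans
of the other basis vectors are stable under the operators $F$. We let the $F$ act
on $W$ and $W^\sharp$ by discarding the terms which are not tight. Lemma 4.2 then
describes the intersections of $\Delta_\CO$ and $\nabla_\CO$ with $W$ and $W^\sharp$
entirely in terms of operators on these spaces.

The nodes of $R$ contribute to (4.1.1) and (4.1.2) through the functions
\[
\phi_i(z)=\prod_{y\in R,\ \row(y)=i}\zeta(z,c_y),\qquad
\psi_i(z)=\prod_{y\in R,\ \row(y)=i}\zeta(c_y,z).
\]
If $i$ is the $s$th row of component $k$, with $1\le s\le j$, the products telescope:
\begin{equation*}\tag{4.6.1}
\phi_i(z)=\frac{z-q^{l-s+1}Q_k}{z-q^{1-s}Q_k},\qquad
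\psi_i(z)=q^l\,\frac{z-q^{-s}Q_k}{z-q^{l-s}Q_k}.
\end{equation*}
For other $i$ both are $1$. A node $x\notin R$ in a row before such an $i$ either
lies in an earlier component or has content $q^bQ_k$ with $b\ge l-s+2$. So
$\phi_i(c_x)$ is defined and non-zero. We obtain a $K$-linear bijection
\[
\theta:W^\sharp\to W,\qquad
v_{\sT^\sharp}\mapsto\Bigl(\prod_{x\notin R}\ \prod_{\row(x)<i\le\sT(x)}\phi_i(c_x)\Bigr)v_\sT .
\]
It sends $v_{\nu^\sharp}$ to $v_\nu$, and it commutes with all $F_i^{(a)}$ by
(4.1.1). Hence it matches the lattices $\Delta_\CO$.

By (4.1.2), $\theta^{-1}E_i^{(a)}[f]\theta$ is given by the formula for $\nu^\sharp$,
with the polynomial $p_i^\sharp$ of $\nu^\sharp$ replaced by $p_i\psi_i\phi_{i+1}$.
From (4.6.1) we find that, up to a power of $q$,
\[
p_i\psi_i\phi_{i+1}=
\begin{cases}p_i^\sharp&\text{if }i\ne i_0,\\
p_i^\sharp/(z-\gamma)&\text{if }i=i_0.\end{cases}
\]
Indeed, let $j>0$. Just before component $k$, the factor $z-Q_k$ becomes
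$z-q^lQ_k$. Between two of the first $j$ rows, $\psi_i\phi_{i+1}=q^l$. At $i_0$ we
get $q^l(z-q^{-j}Q_k)/(z-\gamma)$. If $j=0$, the formula just records the new bar,
whose parameter is $\gamma$.

In a tight tableau, the nodes moved by $E_{i_0}$ have residues different from
$\iota$. Let $p(z)$ be the product of $z-c_x$ over all nodes with such residues.
Then $p(\gamma)$ is a unit. The polynomial $(1-p(z)/p(\gamma))/(z-\gamma)$ lies in
$\CO[z]$ and agrees with $1/(z-\gamma)$ at these contents. Both $z-\gamma$ and its
inverse can therefore be absorbed into $f$. So $\theta$ matches the two families of
operators $E$, and hence the lattices $\nabla_\CO$.

Finally, $\dim L(\nu)_\chi$ is the rank modulo $\varpi$ of the inclusion
$\Delta_\CO(\nu)_\chi\subset\nabla_\CO(\nu)_\chi$, and likewise for $\nu^\sharp$. The
second equality follows.
\end{proof}

\begin{stat}{Theorem 4.7.}
Suppose that $\la$ admits the cut $(j,l,k)$, and that $\la$ and $\mu$ have equally
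many nodes of residue $q^{l-j}Q_k$ above the cut. If $\mu$ does not admit the cut,
then $\la\not\succeq\mu$ and $d_{\la\mu}=0$. If it does, then
\[
d_{\la\mu}=d_{\la^\sharp\mu^\sharp},
\]
and $\nu\mapsto\nu^\sharp$ is an isomorphism of posets from $[\mu,\la]$ to
$[\mu^\sharp,\la^\sharp]$.
\end{stat}

\begin{proof}
Let $\Omega$ be the set of $\nu$ which admit the cut and satisfy $N(\nu)=N(\la)$.
For $\nu,\tau\in\Omega$ we have
\[
\dim\Delta(\nu)_{\chi_\tau}=\sum_\kappa d_{\nu\kappa}\dim L(\kappa)_{\chi_\tau}.
\]
In a non-zero term, both $\Delta(\nu)_{\chi_\kappa}$ and $\Delta(\kappa)_{\chi_\tau}$
are non-zero. By Lemma 4.5, $N(\nu)\ge N(\kappa)\ge N(\tau)$ and $\kappa\in\Omega$.
In the same way, the equation for $\nu^\sharp,\tau^\sharp$ involves only elements of
$\Omega^\sharp$. These two unitriangular systems coincide by Proposition 4.6. Hence
$d_{\nu\kappa}=d_{\nu^\sharp\kappa^\sharp}$ for all $\nu,\kappa\in\Omega$.

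By Lemma 4.5 again, a chain of non-zero decomposition numbers from $\la$ to $\mu$
stays in $\Omega$, and one from $\la^\sharp$ to $\mu^\sharp$ stays in $\Omega^\sharp$.
The remaining assertions follow from Lemma 1.5.
\end{proof}

\section{Product formula for an arbitrary pair}

\para{5.1.}
Since $d_{\la\mu}=0$ unless $\la\succeq\mu$, we assume $\la\succeq\mu$. Call
$(j,l,k)$ a \emph{cut point} of the pair if it satisfies the hypothesis of Theorem
4.7. Choose any finite set of cut points, possibly empty. Those in component $k$ lie
on the boundary of $\la^{(k)}$. List them as $(j_1,l_1),\dots,(j_t,l_t)$, with the
$j_s$ weakly increasing and the $l_s$ weakly decreasing. Put $j_0=0$ and
$(j_{t+1},l_{t+1})=(\infty,0)$.

For $\nu\in[\mu,\la]$ and $0\le s\le t$, the nodes $(a,b)$ of $\nu^{(k)}$ with
$j_s<a\le j_{s+1}$ and $b>l_{s+1}$ form a partition. We call it the \emph{piece}
$(k,s)$ of $\nu$ and give it the parameter $q^{l_{s+1}-j_s}Q_k$. The pieces are
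ordered lexicographically. Define a graph $G$ on the set of pairs $(k,s)$ by joining
two of them if some covering relation of $[\mu,\la]$ changes the sizes of both
pieces. For a set $B$ of vertices, let $\nu^B$ be the multipartition formed by the
corresponding pieces.

\begin{stat}{Theorem 5.2.}
For every pair $\la\succeq\mu$ and every finite set of cut points,
\[
d_{\la\mu}=\prod_Bd_{\la^B\mu^B},
\]
where $B$ runs over the connected components of $G$. The same formula holds for all
pairs in $[\mu,\la]$. A grouping of the pieces has this last property if and only if
each group is a union of connected components of $G$.
\end{stat}

\begin{proof}
A cut removes the same nodes from $\la$ and $\mu$, and it preserves the residues of
the other nodes and the order of the rows. So the remaining cut points are cut points
of the new pair. By repeated use of Theorem 4.7 we may assume that the pieces are the
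components. A covering relation is then a move, and so changes the sizes of two
components or of none. Thus $\alpha_\pi$ is constant on $[\mu,\la]$ exactly when no
edge of $G$ joins different groups of $\pi$. Now apply Theorem 3.5.
\end{proof}

\para{Remarks 5.3.}
(i) Without cut points we recover the product formulas of [SW] and [DM]. For the
latter, note that no move joins components whose parameters lie in different
$q$-orbits.

(ii) Suppose that $\la\succeq\mu$ have equally many nodes in the rows up to row $j$
of component $k$. The inequality in Lemma 4.5 holds for every residue, by the same
proof. So the numbers agree residue by residue, and $(j,\la^{(k)}_{j+1},k)$ is a cut
point. No edge of $G$ crosses this cut. This gives the row removal formula of [J],
[D1] and [BS2] for the numbers $d_{\la\mu}$.

(iii) Suppose that $\la\succeq\mu$ differ only in nodes whose residues lie in a set
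$I\subset\FF$ with $I\cap qI=\emptyset$. Every boundary point whose residue is not in
$I$ is a cut point, and this includes one of any two neighbouring boundary points. So
we can arrange that each piece consists of at most one node. The number of nodes of
each residue is constant on $[\mu,\la]$, and we may group the pieces by residue. This
gives the factorization of $d_{\la\mu}$ in [CT] and [BS1].

(iv) The graph $G$ may be connected, in which case there is only one factor. The
necessity statements in Theorems 3.5 and 5.2 concern a whole interval, and are not
criteria for a single pair. We also do not know whether independent moves in one
component always give a factorization when no cut point separates them.

\para{Example 5.4.}
Let $r=1$ and $Q_1=1$, and let $q\in\FF$ have order $4$. Take
\[
\la=(8,6,6,5,2,1,1),\qquad \mu=(6,5,5,5,4,2,2).
\]
Their first six partial sums all differ, so row removal does not apply. The nodes in
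which they differ have residues $q^2,q^3$ and $1$, so Remark 5.3 (iii) does not apply
either.

Both partitions admit the cuts $(j,l)=(1,6),(4,5),(5,2)$, each of which has residue
$q$. Both have $2$, $6$ and $7$ nodes of residue $q$ above these cuts. Theorem 4.7
replaces $\la$ and $\mu$ by
\[
((2),(1,1),\emptyset,(1,1))\quad\text{and}\quad(\emptyset,\emptyset,(2),(2,2)),
\]
with parameters $(q^2,1,q^2,q^3)$. Starting from the first, only two moves can ever be
made. One transfers the domino $(2)$ from component $1$ to component $3$, and the
other transfers the domino $(1,1)$ from component $2$ to component $4$. So the
connected components of $G$ are the interlacing sets $\{1,3\}$ and $\{2,4\}$, and
\[
d_{\la\mu}=d_{((2),\emptyset),\,(\emptyset,(2))}\cdot
d_{((1,1),(1,1)),\,(\emptyset,(2,2))},
\]
with parameters $(q^2,q^2)$ and $(1,q^3)$. Each factor belongs to an interval with
two elements, and the lifts can be chosen so that its Jantzen coefficient is $1$. By
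(1.5.1), $d_{\la\mu}=1$ over every field containing such a $q$.

\end{document}
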